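\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ax}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On star twins for arbitrary symmetry and the optimal number of mutually compatible laminates}
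\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Star twins satisfy the cofactor conditions and form several laminates which are compatible with each other and meet the austenite without an interface layer. Della Porta characterised them for cubic to monoclinic II transformations, where they involve four laminates. In this paper we extend the characterisation to every austenite lattice and every transformation strain. We then allow arbitrary mixtures of twins and volume fractions, and determine the largest number of laminates in a star for each crystal system and each value of the ratio between the extreme principal stretches. If any three habit plane normals are required to be independent, the optimal universal bound is twelve. It is attained at arbitrarily small strains. For cubic to monoclinic I and II transformations the optimal bounds are eight and four.
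\end{abstract}

\section{Introduction}

The reversibility of a martensitic transformation is believed to depend on how well the two phases fit together. The best studied conditions of good fit are the cofactor conditions, under which the equations of the crystallographic theory can be solved for every volume fraction of a twin. James and Zhang \cite{JZ} proposed them as a criterion for alloy design. Materials satisfying them closely have since been found to withstand an unusually large number of transformation cycles \cite{Song,Chluba}.

The theory goes back to Ball and James \cite{BJ}. Chen, Srivastava, Dabade and James \cite{Chen} proved that the laminates of a type I or type II twin satisfying the cofactor conditions meet the austenite with no interface layer. Della Porta \cite{DP} asked when several of these laminates are also compatible with each other, so that nuclei can keep growing after they collide. He called a twin a \emph{star twin} if four rotated copies of one of its laminates have this property, and a \emph{half-star twin} if three do. His main results \cite[Thms.~6.1, 6.2]{DP} characterise such twins in cubic to monoclinic II transformations, and show that Zn$_{45}$Au$_{30}$Cu$_{25}$ is close to having them. Later work has considered junctions of three martensitic variants \cite{Triplet}, exact interfaces for compound twins \cite{TD1}, cylindrical stress-free nuclei \cite{TD2}, and microstructures made of mutually incompatible habit plane variants \cite{BDI}. To our knowledge the characterisation in \cite{DP} has not been extended to other transformations, and the number of laminates that can be mutually compatible was not known.

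Our aim is to answer both questions, with no assumption on the symmetry of the martensite or on the size of the strain. As in \cite{DP}, compatibility between different laminates refers to their average deformation gradients.

In Section \ref{sec:twin} we describe the transformation strain through its two habit plane normals. In Section \ref{sec:stars} we define a \emph{star of order $k$} as a family of $k$ mutually compatible laminates, which may come from different twins and have different volume fractions. We call it \emph{regular} if it satisfies the independence condition of \cite{DP}. We show that stars correspond to lines through the origin that meet several segments of an explicit finite family.

In Section \ref{sec:one} we give necessary and sufficient conditions for the symmetry related copies of a twin to form a star (Theorems \ref{thm:cubic} and \ref{thm:uni}). Here the twin axis is any two-fold axis of the austenite. In Section \ref{sec:mono} we recover the conditions of \cite{DP} as a special case. We also find that cubic to monoclinic I transformations, the class to which NiTi belongs, admit regular stars of order six and eight. We prove that eight is optimal for these transformations, and that four is optimal for those studied in \cite{DP}.

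In Section \ref{sec:bound} we consider all twins at once, including non-conventional and non-generic ones. Let $\lambda_1$ and $\lambda_3$ be the smallest and largest principal stretches. Theorem \ref{thm:main} states that, for every value of $\lambda_3/\lambda_1$, the largest possible order of a star is the one in Table \ref{tab:main}. It also states that no regular star has order above twelve, and that twelve is attained for every $\lambda_3/\lambda_1\in(1,3]$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
Austenite & Largest order & Exceptions\\ \hline
cubic & $12$ & $16$ if $\lambda_3/\lambda_1=3+2\sqrt2$\\
hexagonal & $6$ & $12$ if $\lambda_3/\lambda_1\in\{3,\,7+4\sqrt3\}$\\
tetragonal & $4$ & $8$ if $\lambda_3/\lambda_1=3+2\sqrt2$\\
rhombohedral & $4$ & $6$ if $\lambda_3/\lambda_1=3$\\
orthorhombic, monoclinic, triclinic & no stars & none\\ \hline
\end{tabular}
\caption{Largest order of a star among all strains with a given ratio $\lambda_3/\lambda_1$.}
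\label{tab:main}
\end{table}

\section{Twinning theory and exact interfaces}
\label{sec:twin}

Let $\PP\subset SO(3)$ be the rotation group of the austenite lattice. It is the cubic group $\PP_{24}$, a dihedral group $D_q$ of order $2q$ with $q=6,4,3,2$ (hexagonal, tetragonal, rhombohedral and orthorhombic lattices), or a subgroup of $D_2$. We put $\W=\PP\cup(-\PP)$ and denote by $\W_{\bnu}$ the stabiliser of a vector $\bnu$. We write $\mt R_{\e}$ for the reflection in the plane $\e^\perp$. If $\mt R_\e\in\W$ we call $\e$ a \emph{two-fold axis} and $\e^\perp$ a \emph{mirror}.

In the cubic case $\W$ consists of the signed permutation matrices. A unit vector lies on no mirror, on exactly one mirror, or on an axis $\ax{110}$, $\ax{111}$ or $\ax{100}$. Its orbit then determines $24$, $12$, $6$, $4$ or $3$ planes respectively.

Let $\mt U$ be the transformation stretch and $K=\bigcup_{\mt Q\in\PP}SO(3)\mt Q\mt U\mt Q^T$. The cofactor conditions force the eigenvalues of $\mt U$ to satisfy $\lambda_1<\lambda_2=1<\lambda_3$ \cite[Coroll.~3]{Chen}, and we assume this throughout. We set
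$$
\eps=\frac{\lambda_3-\lambda_1}{\lambda_3+\lambda_1}\in(0,1),\qquad
H=\{\mt A:\ \rank\mt A=1,\ \mt 1+\mt A\in K\}.
$$
By \cite[Prop.~4]{BJ}, exactly two rank-one matrices $\mt A$ satisfy $\mt 1+\mt A\in SO(3)\mt U$. We use that result in the following form.

\begin{lemma}
\label{lem:par}
There are non-parallel unit vectors $\n,\m$ and $\kappa>0$ such that
\begin{equation}
\label{eq:U}
\mt U^2=\mt 1+\kappa(\n\otimes\m+\m\otimes\n),
\end{equation}
and the two matrices above are $\kappa(\m-\eps\n)\otimes\n$ and $\kappa(\n-\eps\m)\otimes\m$. Conversely, every pair of non-parallel unit vectors and every $\eps\in(0,1)$ arise from some $\mt U$. Moreover, $\det\mt U=1$ if and only if $\n\cdot\m=\eps$.
\end{lemma}

\begin{proof}
Given $\n,\m,\eps$, put $\rho=|\m-\eps\n|$, $\kappa=2\eps/\rho^2$ and $\mt F=\mt 1+\kappa(\m-\eps\n)\otimes\n$. Then $\mt F^T\mt F$ is the right-hand side of \eqref{eq:U}, which is symmetric in $\n,\m$, and
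$$
\det\mt F=1+\kappa(\n\cdot\m-\eps)=(1-\eps^2)/\rho^2>0.
$$
The matrix $\sqrt{\mt F^T\mt F}$ has eigenvectors $\n-\m$, $\n\times\m$, $\n+\m$, with eigenvalues $(1-\eps)/\rho$, $1$, $(1+\eps)/\rho$. As the angle between $\n$ and $\m$ varies, $\rho$ takes every value in $(1-\eps,1+\eps)$. Thus every $\mt U$ is obtained, with $\rho=2/(\lambda_1+\lambda_3)$.
\end{proof}

For a unit vector $\bnu$ define
\begin{equation}
\label{eq:S}
S(\bnu)=\{\mt G(\m-\eps\n):\mt G\in\W,\ \mt G\n=\bnu\}\cup\{\mt G(\n-\eps\m):\mt G\in\W,\ \mt G\m=\bnu\}.
\end{equation}
Then $H=\{\kappa\,\vc s\otimes\bnu:\vc s\in S(\bnu)\}$, and every $\vc s\in S(\bnu)$ satisfies
\begin{equation}
\label{eq:circle}
\kappa|\vc s|=\lambda_3-\lambda_1,\qquad \kappa\,\vc s\cdot\bnu=\det\mt U-1.
\end{equation}

Two distinct elements $\mt A,\mt B\in H$ are rank-one connected if and only if they have parallel shape strains (left factors) or parallel normals (right factors). In this case we call
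$$
\mt 1+\mu\mt A+(1-\mu)\mt B,\qquad \mu\in(0,1),
$$
an \emph{exactly compatible laminate}, of type I or type II respectively. Such a laminate is rank-one connected to $\mt 1$ for every $\mu$, which is equivalent to the cofactor conditions \cite[Thm.~2]{Chen}. Conversely, the laminates of any type I or type II twin satisfying the cofactor conditions have this form up to a rotation \cite[Thms.~7, 8]{Chen}. The definition also includes the compound twins with exact interfaces of \cite{TD1}.

If $\mt A=\vc a\otimes\n$ and $\mt B=\vc a'\otimes\n$, then by \eqref{eq:circle} the vector $\e=\vc a-\vc a'$ is orthogonal to $\n$ and $\vc a'=\mt R_\e\vc a$. We call $\e$ the \emph{twin axis}. For $\vc a=\kappa(\m-\eps\n)$, equation \eqref{eq:U} gives
\begin{equation}
\label{eq:explicit}
\n\parallel(\mt U^2-\mt 1)\e,\qquad \vc a=\mt U^2\n-(\tr\mt U^2-1-\det\mt U)\n,
\end{equation}
so the conditions found below can be checked directly on $\mt U$.

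\begin{remark}
\label{rem:dual}
For $\mt A\in H$ we have $(\mt 1+\mt A)^{-T}=\mt 1-\mt A^T/\det\mt U$. The linear map $\mt A\mapsto-\mt A^T/\det\mt U$ therefore sends $H$ onto the corresponding set for $\mt U^{-1}$. It exchanges shape strains with normals, and $\eps$ is unchanged. This is the classical reciprocity between the two types of twin. From now on we treat type II only. Each statement holds for type I after replacing $\mt U$ by $\mt U^{-1}$.
\end{remark}

\section{Stars of exactly compatible laminates}
\label{sec:stars}

\begin{definition}
\label{def:star}
Let $k\ge3$. The exactly compatible type II laminates $\mt F_i=\mt 1+\vc a_i\otimes\bnu_i\neq\mt 1$, $i=1,\dots,k$, form a \emph{star of order $k$} if
\begin{itemize}
\item[(S1)] $\rank(\mt F_i-\mt F_j)=1$ for all $i\ne j$;
\item[(S2)] the normals $\bnu_i$ are pairwise non-parallel and span $\R^3$.
\end{itemize}
The star is \emph{regular} if any three normals are linearly independent. A twin \emph{generates} a star if all the $\mt F_i$ are laminates of its images under $\PP$.
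\end{definition}

The star twins and half-star twins of \cite[Def.~5.2]{DP} give regular stars of order four and three. In that definition the laminates must be rotated copies of each other. We make no such assumption.

We call \emph{chord at $\bnu$} the open segment between two distinct points of $S(\bnu)$. Given a line $L$ through the origin, we say that $\bnu$, or the plane $\bnu^\perp$, is \emph{active on $L$} if a chord at $\bnu$ meets $L$. We denote by $k(L)$ the number of active planes.

\begin{proposition}
\label{prop:crit}
A star exists if and only if $\det\mt U\neq1$ and the normals active on some line $L$ span $\R^3$. The largest order is the maximum of $k(L)$ over such lines. If $\det\mt U\ne1$, no normal active on $L$ is orthogonal to $L$.
\end{proposition}

\begin{proof}
The type II laminates are the matrices $\mt 1+\kappa\,\vc s\otimes\bnu$ with $\vc s$ on a chord at $\bnu$. For non-parallel normals and non-zero shape strains, (S1) holds if and only if all the $\vc a_i$ lie on one line $L$. By \eqref{eq:circle}, $\vc a_i\cdot\bnu_i=\det\mt U-1$. If this vanishes, all normals are orthogonal to $L$, against (S2). Otherwise no active normal is orthogonal to $L$ and no chord contains the origin, so each active plane provides a laminate.
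\end{proof}

In what follows we assume $\det\mt U\neq1$. Each chord then spans a plane through the origin. We also use repeatedly that distinct unit vectors having the same non-zero scalar product with a fixed vector lie on a circle, so that any three of them are independent.

\begin{remark}
Let $\vc p$ span $L$, and rescale the normals so that $\mt F_i=\mt 1+\vc p\otimes\bnu_i$. The Lipschitz map $\vc x\mapsto\vc x+\min\{0,\max_i\bnu_i\cdot\vc x\}\,\vc p$ describes a pyramid of martensite in undistorted austenite, like those in \cite[Sec.~5]{DP}. It has one face for each vertex of the convex hull of the $\bnu_i$.
\end{remark}

\section{Stars generated by one twin}
\label{sec:one}

In this section $\vc a\otimes\n\in H$, and $\e$ is a two-fold axis with $\e\cdot\n=0$ and $\e\cdot\vc a\ne0$. We consider the twin formed by $\vc a\otimes\n$ and $\mt R_\e\vc a\otimes\n$. Up to the factor $\kappa$, which plays no role, its chord joins $\vc a$ to $\mt R_\e\vc a$. The idea of comparing this segment with the symmetry axes comes from the proof of \cite[Thm.~6.1]{DP}.

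\subsection{Cubic austenite}

After applying an element of $\W$, the twin has one of the following two forms:
\begin{align*}
\text{(I)}\quad&\e=(1,1,0),\quad \n\parallel(s,-s,t),\quad u=a_1-a_2\ge0,\quad v=a_3\geq0,\quad w=|a_1+a_2|;\\
\text{(II)}\quad&\e=(0,0,1),\quad \n\parallel(s,t,0),\quad u=a_1\geq v=a_2\ge0,\quad w=|a_3|.
\end{align*}
The chord consists of the points $(\frac{\xi+u}2,\frac{\xi-u}2,v)$ in form (I), and $(u,v,\xi)$ in form (II), with $|\xi|<w$. In both forms $\det\mt U\ne1$ means $su+tv\neq0$.

The twin has twelve \emph{copies}, indexed by the cosets of $\{\pm\mt 1,\pm\mt R_\e\}$ in $\W$. Their planes are distinct when $\n$ lies on exactly one mirror. Let $N(L)$ be the number of copies whose chord meets $L$.

\begin{lemma}
\label{lem:count}
We have $N(L)\le2$ for every $L$, except in the following cases. In form (I):
\begin{itemize}
\item[(i)] $v=0$, $w>u$. Then $N=8$ on the axes $\ax{100}$, and $N\le4$ elsewhere.
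\item[(ii)] $u=0$. Then $N=4$ on $\ax{100}$, $N=6$ on $\ax{111}$ if $w>2v$, and $N\le2$ otherwise.
\item[(iii)] $u=v$, $w>u$. Then $N=4$ on $\ax{110}$, and $N\le3$ elsewhere. The value $3$ occurs if and only if $w>3u$, and then it occurs on the axis $(1,-1,2)$.
\item[(iv)] $u=2v$. Then $N=3$ on $\ax{111}$, and $N\le2$ elsewhere.
\end{itemize}
In form (II):
\begin{itemize}
\item[(v)] $v=0$. Then $N=4$ on $\ax{100}$, and $N\le4$ elsewhere.
\item[(vi)] $u=v<w$. Then $N=6$ on $\ax{111}$, and $N\le2$ elsewhere.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\vc p$ span $L$. No chord meets its own twin axis, because $(u,v)\neq(0,0)$.

\medskip
\emph{Case 1: form (I), $uv\ne0$.} The two copies with axis $\e_i\mp\e_j$ lie in the planes $v(x_i\pm x_j)=ux_l$ and $v(x_i\pm x_j)=-ux_l$, where $\{i,j,l\}=\{1,2,3\}$. These planes intersect in the twin axis. Hence each axis contributes at most one copy, and does so only if $r=u/v$ equals $|p_i\pm p_j|/|p_l|$. We may assume $\vc p=(x,y,z)$ with $x\ge y\ge z\ge0$. Then $N(L)$ is at most the number of times that $r\in(0,\infty)$ appears in the list
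$$
\frac{x+y}z,\quad\frac{x+z}y,\quad\frac{y+z}x,\quad\frac{x-z}y,\quad\frac{y-z}x,\quad\frac{x-y}z,
$$
where fractions with zero denominator are omitted. We look for a positive value appearing at least three times.
\begin{itemize}
\item If $x>y>z>0$, the first five entries are strictly decreasing, except that the third and fourth may come in either order. So these two must be equal, which means $(x+y)(x-y-z)=0$. Their value is then $1$.
\item If $z=0$, the positive entries are $x/y$ and $y/x$, twice each (there are none if $y=0$). So $x=y$ and $r=1$.
\item If $x=y>z>0$, the positive entries are $2x/z>1+z/x>1-z/x$, the last two appearing twice. No value appears three times.
\item If $x>y=z>0$, they are $1+x/y$ twice, $x/y-1$ twice, and $2y/x<2$. So $x=2y$ and $r=1$.
\item If $x=y=z$, the value $2$ appears three times, and the other entries vanish.
\end{itemize}
Thus $N(L)\ge3$ requires either $r=1$, or $r=2$ with $L$ an axis $\ax{111}$. For $r=2$ the midpoint of the chord is $v(1,-1,1)$, which gives (iv).

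For $r=1$ each of the four planes $\{111\}$ contains three copies. Their chords are centred on the three axes $\ax{112}$ of the plane, which are $60^\circ$ apart. Seen from the origin, each chord has half-angle $\theta$, where $\tan\theta=w/(\sqrt3u)$. Two of the planes intersect in an axis $\ax{110}$, and in each plane this axis makes angles $30^\circ,30^\circ,90^\circ$ with the centres. It therefore meets four chords if $\theta>30^\circ$, and none otherwise. Any other line lies in at most one of the planes. The three chords in a plane meet a common line exactly when $\theta>60^\circ$, and then they all meet the line through any centre. This gives (iii).

\medskip
\emph{Case 2: form (I), $v=0$.} Each coordinate plane contains four copies, two centred on each of its axes $\ax{110}$. The half-angle satisfies $\tan\theta=w/u$. If $\theta\le45^\circ$, chords with different centres meet no common line. If $\theta>45^\circ$, each coordinate axis meets all four chords in both coordinate planes containing it. This gives (i).

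\medskip
\emph{Case 3: form (I), $u=0$.} Each of the six planes $\{110\}$ contains two copies, centred on its coordinate axis. These planes intersect in pairs along $\ax{100}$ and in triples along $\ax{111}$. The chord reaches the direction $(1,1,1)$ exactly when $w>2v$. This gives (ii).

\medskip
\emph{Case 4: form (II).} If $u>v>0$, the four copies with a given axis lie in four distinct planes through that axis, so at most one meets $L$. If all three axes contributed, each of $|p_1/p_2|$, $|p_2/p_3|$, $|p_3/p_1|$ would equal $u/v$ or $v/u$. This is impossible, since their product is $1$.

If $v=0$, each coordinate plane contains four copies, two centred on each of its coordinate axes and having the other one as twin axis. This gives (v). If $u=v$, each plane $\{110\}$ contains two copies, whose twin axis is the coordinate axis in that plane. They reach the axes $\ax{111}$ exactly when $w>u$. This gives (vi).
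\end{proof}

\begin{theorem}
\label{thm:cubic}
Let $\PP=\PP_{24}$, and let $\mt U$ be arbitrary. A type II twin of form (I) or (II) generates a star if and only if $\det\mt U\ne1$ and one row of Table \ref{tab:cubic} applies. The table gives the largest order, which is attained by a regular star on the indicated line $L$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|l|l|}
\hline
 & Form & Conditions & $L$ & Largest order\\ \hline
(a) & I & $v=0$, $w>u$ & $(1,0,0)$ & $8$ ($4$ if $t=0$ or $|t|=|s|$)\\
(b1) & I & $u=0$, $s\ne0$, $w>2v$, $|s|\neq|t|$ & $(1,1,1)$ & $6$\\
(b2) & I & $u=0$, $s\ne0$, not (b1) & $(0,0,1)$ & $4$\\
(b3) & I & $u=0$, $s=0$, $w>2v$ & $(1,1,1)$ & $3$\\
(c1) & I & $u=v$, $w>u$, $s(s-t)\neq0$ & $(1,0,1)$ & $4$\\
(c2) & I & $u=v$, $w>3u$, $s(s-t)=0$ & $(1,-1,2)$ & $3$\\
(d) & I & $u=2v$, $s\ne t$ & $(1,-1,1)$ & $3$\\
(e) & II & $v=0$, $t\neq0$ & $(1,0,0)$ & $4$\\
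(f) & II & $u=v<w$ & $(1,1,1)$ & $6$ ($3$ if $st(s-t)=0$)\\ \hline
\end{tabular}
\caption{Twins of cubic austenite which generate a star.}
\label{tab:cubic}
\end{table}

\begin{proof}
By Proposition \ref{prop:crit}, it remains to count distinct normals in each case of Lemma \ref{lem:count}. On the symmetry axes listed there, the copies meeting $L$ form one orbit under the stabiliser of $L$. Their normals thus lie on a circle, and form a regular star as soon as there are three of them. We use $su+tv\ne0$ throughout.

In case (i) we have $s\ne0$, and the normals on $(1,0,0)$ are $(s,\pm s,\pm t)$ and $(s,\pm t,\pm s)$. This is row (a).

In case (ii) we have $t\neq0$. The normals on $(0,0,1)$ are $(\pm s,\pm s,t)$. Those on $(1,1,1)$, if $w>2v$, are the permutations of $(s,-s,t)$. These give rows (b1)--(b3).

In case (iii) we have $s\ne-t$, and the normals on $(1,0,1)$ are $(s,\pm s,t)$ and $(t,\pm s,s)$. They define four planes if $s(s-t)\neq0$, and two otherwise. In the latter case a star needs all three copies in one plane $\{111\}$, and hence $w>3u$. Their normals are the orbit of $\n$ under the three-fold rotation about $(1,-1,-1)$. They are independent, because $\n$ is neither parallel nor orthogonal to this vector. These are rows (c1) and (c2).

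In case (iv) the normals are the orbit of $\n$ under the three-fold rotation about $(1,-1,1)$. There are three of them unless $s=t$. This is row (d).

In case (v) we have $s\ne0$, and the normals on $(1,0,0)$ are $(s,\pm t,0)$ and $(s,0,\pm t)$. If $t=0$, each chord is centred on its own normal, and no line has more than two active planes. This is row (e). In case (vi) the normals are the permutations of $(s,t,0)$, with $s\ne-t$. This is row (f).
\end{proof}

\begin{remark}
Outside row (c2), the laminates in the table are rotated copies of each other, so the twin is a star or half-star twin in the sense of \cite{DP}. In row (c2) they have different volume fractions, and their shape strains are parallel but of different lengths.
\end{remark}

\subsection{Hexagonal, tetragonal and rhombohedral austenite}

Let $\PP=D_q$ with $q\in\{3,4,6\}$, and let its principal axis $\e_3$ be vertical. We write $\vc x_\perp$ for the horizontal part of $\vc x$, and call a vector \emph{oblique} if it is neither horizontal nor vertical.

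\begin{lemma}
\label{lem:hor}
Let $\bnu_\perp\ne\vc 0$, and let $\Gamma$ be a horizontal chord at $\bnu$ with midpoint $\beta\bnu_\perp+\gamma\e_3$. Suppose that the images of $\Gamma$ under $\W$ make three planes active on $L$. Then either $\beta=0$ and $L$ is vertical, or $\gamma=0$ and $L$ is horizontal.
\end{lemma}

\begin{proof}
If $\gamma=0$, the chords lie in the horizontal plane, and so does $L$. Let $\gamma\neq0$. Since $\W=\W_{\e_3}\cup(-\W_{\e_3})$, it suffices to consider $\mt G\in\W_{\e_3}$. By \eqref{eq:circle}, $\Gamma$ is orthogonal to $\bnu$, and hence to $\bnu_\perp$. Therefore
$$
\mt G\Gamma\subset\{\vc x:\ x_3=\gamma,\ \vc x\cdot\mt G\bnu_\perp=\beta|\bnu_\perp|^2\}.
$$
The line $L$ has just one point $\vc x$ with $x_3=\gamma$. The equation $\vc x\cdot\vc z=\beta|\bnu_\perp|^2$ has at most two solutions on the horizontal circle $|\vc z|=|\bnu_\perp|$, unless $\vc x_\perp=\vc 0$ and $\beta=0$.
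\end{proof}

\begin{theorem}
\label{thm:uni}
Let $\PP=D_q$, $q\in\{3,4,6\}$. A type II twin whose axis is a two-fold axis generates a star if and only if $\det\mt U\neq1$, $\n$ is oblique, and one of the following holds:
\begin{itemize}
\item[(a)] $\vc a\cdot\n_\perp=0$;
\item[(b)] $a_3=0$, and the angle $\theta\in(0,\pi/2)$ between the lines $\R\vc a$ and $\R\n_\perp$ exceeds $\pi/q$.
\end{itemize}
These stars are regular. The largest order is $q$, except that it is $4$ in case (b) when $q=6$ and $\theta\le\pi/3$.
\end{theorem}

\begin{proof}
If $\n$ is not oblique, its orbit does not span $\R^3$. Otherwise the twin axis is horizontal, and the orbit of $\n$ gives $q$ planes whose normals lie on a circle. Lemma \ref{lem:hor} applies with $\beta=\vc a\cdot\n_\perp/|\n_\perp|^2$ and $\gamma=a_3$. If $\beta=0$, all $q$ planes are active on the vertical line.

If $\gamma=0$, the chords have half-angle $\theta$ and are centred on the images of $\R\n_\perp$. For $q=3$ these are three lines $60^\circ$ apart. For $q=4$ they are two orthogonal lines, each counted twice. For $q=6$ they are three lines $60^\circ$ apart, each counted twice. Counting the overlaps gives the result.
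\end{proof}

\section{Star twins in cubic to monoclinic transformations}
\label{sec:mono}

Let $\PP=\PP_{24}$, and let the unit vector $\vc f$ be a two-fold axis with $\mt U\vc f=d\,\vc f$. The transformation is monoclinic I if $\vc f$ is along $\ax{110}$, and monoclinic II if $\vc f$ is along $\ax{100}$ (see \cite{Bhat}).

Suppose $d\ne1$. Denote the other eigenvalues by $1$ and $\lambda$, and put $\eta=(\lambda-d)/(\lambda+d)=\pm\eps$. By the proof of Lemma \ref{lem:par}, $\vc f$ is parallel to $\n-\m$ if $\eta>0$, and to $\n+\m$ if $\eta<0$. Hence $\m=\operatorname{sign}(\eta)\mt R_{\vc f}\n$, and
\begin{equation}
\label{eq:mono}
\vc a\parallel\mt R_{\vc f}\n-\eta\n,\qquad(\n\cdot\vc f)^2=\frac{1-d^2}{\lambda^2-d^2},\qquad S(\n)=\W_\n(\m-\eps\n).
\end{equation}
Every $\eta$ with $0<|\eta|<1$ and every $\n$ with $0<|\n\cdot\vc f|<1$ occur. A twin axis cannot be parallel to $\vc f$, as $\n\cdot\vc f\neq0$. Nor can it be orthogonal to $\vc f$, as it would then be orthogonal to $\vc a$.

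\begin{remark}
\label{rem:DP}
Theorem \ref{thm:cubic} contains \cite[Thm.~6.1]{DP}. Take $\vc f=\e_1$, $\e=(1,1,0)$ and $\n\parallel(s,-s,t)$. If $d\ne1$, then \eqref{eq:mono} gives
$$
(u,v,w)\parallel\bigl(|d-\lambda||s|,\ d|t|,\ (d+\lambda)|s|\bigr),\qquad \frac{t^2}{s^2}=\frac{\lambda^2+d^2-2}{1-d^2}.
$$
In \cite{DP} one has $t\ne0$, so only $u=jv$ with $j=1,2$ can give a star. This equation reads
$$
j^2d^2(\lambda^2+d^2-2)=(d-\lambda)^2(1-d^2),
$$
which is the star ($j=1$) or half-star ($j=2$) condition of \cite{DP}. Once the signs are normalised as in (I), we have $t/s=(d-\lambda)/(jd)<1$, so the side conditions in rows (c1) and (d) hold.

For $j=1$, the requirement $\det\mt U\ne1$ excludes the orthorhombic case $|s|=|t|$, as in \cite{DP}. For $j=2$ it excludes the single point $(d,\lambda)=(1/\sqrt5,\sqrt5)$. There the three normals are coplanar, so this point should be removed from the half-star condition in \cite{DP}.

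If $d=1$, then $\n\parallel\e_3$ and $a_1=0$, so $u=w$ and only row (d) can apply. By \eqref{eq:circle} it reads $(\lambda_3-\lambda_1)^2=5(\lambda_1\lambda_3-1)^2$, which is the remaining condition in \cite{DP}.
\end{remark}

For monoclinic I transformations there are more possibilities. We list them for $\lambda_3<2\lambda_1$, that is $|\eta|<1/3$, which avoids a few degenerate values of $\eta$.

\begin{corollary}
\label{cor:monoI}
Let $\vc f=(1,0,-1)/\sqrt2$, $d\ne1$ and $|\eta|<1/3$. A type II twin whose axis is a two-fold axis generates a star if and only if its normal appears below, up to a symmetry preserving $\R\vc f$.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Direction of $\n$ & Largest order for $\eta<0$ & Largest order for $\eta>0$\\ \hline
$(\eta,-\eta,1)$ & $8$ & no star\\
$(1,-1,2\eta-1)$ & $6$ & $4$\\
$(1,-1,-2)$ & $4$ & $4$\\
$(1+\eta,-1-\eta,2\eta)$ & $4$ & no star\\
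$(1-2\eta,2\eta-1,2\eta-3)$ & $3$ & $3$\\
$(1-\eta,\eta,0)$ & $6$ & $6$\\ \hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
Up to symmetry, the twin axis is $(1,1,0)$ or $(0,0,1)$. In the first case $\n\parallel(s,-s,t)$ with $s\ne t$, and \eqref{eq:mono} gives
$$
(u,v,w)\parallel\bigl(|t+(1-2\eta)s|,\ |s-\eta t|,\ |t-s|\bigr).
$$
The equations $v=0$, $u=0$, $u=v$ (two solutions) and $u=2v$ give the first five rows. The other solution of $u=2v$ is $(1+2\eta)(t-s)=0$, which is excluded. In the first four rows, the ratios $w/u$, $w/(2v)$, $w/u$, $w/u$ equal $1/(1+2\eta)$, except in the third row, where the ratio is $3/(1+2\eta)$.

In the second case $\n\parallel(s,t,0)$ with $s\ne0$, and $\vc a\parallel(-\eta s,(1-\eta)t,s)$. A coordinate of $\vc a$ vanishes only if $t=0$. The chord is then centred on $\n$, so row (e) fails. Row (f) holds exactly when $|\eta s|=(1-\eta)|t|$, which gives the last row.

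For $0<|\eta|<1/3$, each listed normal lies on exactly one mirror and satisfies $\vc a\cdot\n\ne0$. The result now follows from Theorem \ref{thm:cubic}.
\end{proof}

Each row is a one-parameter family of strains tending to $\mt 1$ as $\eta\to0$, and \eqref{eq:mono} gives the corresponding relation between $d$ and $\lambda$. For the stars of order eight it is
$$
(d^2-1)(3\lambda^2-2\lambda d+3d^2)=2d^2(d^2-\lambda^2),\qquad\lambda<1<d,
$$
and the volume fraction is $|\eta|$. For example, $\eta=-1/20$ gives $d\approx1.0538$, $\lambda\approx0.9534$ and
$$
\mt U\approx\left[\begin{array}{rrr}1.0037&-0.0024&-0.0501\\-0.0024&0.9997&-0.0024\\-0.0501&-0.0024&1.0037\end{array}\right].
$$

We now allow the laminates to come from any twins of the material.

\begin{theorem}
\label{thm:mono}
The largest order of a regular star is $8$ among cubic to monoclinic I transformations, and $4$ among cubic to monoclinic II transformations.
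\end{theorem}

\begin{proof}
These values are attained by Corollary \ref{cor:monoI} and Remark \ref{rem:DP}.

Let $d\neq1$. There is a single orbit of normals, and by \eqref{eq:mono} a chord exists only if $\n$ lies on a mirror. If $\n$ lies on exactly one mirror, Lemma \ref{lem:count} gives $k(L)\le8$. If it lies on a symmetry axis, there are at most six planes. In the monoclinic II case, we need only consider a normal on exactly one mirror or along $\ax{110}$, since the other orbits have at most four planes. In the notation of Remark \ref{rem:DP}, the former has $uv\ne0$, so $k(L)\le4$. The latter has $t=v=0$ and a single chord, so row (a) bounds the order by $4$.

Let $d=1$. Then $\n,\m\perp\vc f$, so both factors of any element of $H$ lie in one image of $\vc f^\perp$. If a normal lies in only one such image, that plane also contains all its chords. Moreover, a plane through the origin contains at most two normals of a regular star.

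In the monoclinic II case these images are the coordinate planes. If $L$ lies in none of them, only the three normals $\ax{100}$ can be active. If $L$ lies in exactly one, all active normals lie in that plane and there is no star. If $L$ is a coordinate axis, all active normals lie in two planes, and the order is at most $4$.

In the monoclinic I case the images are the planes $\{110\}$, and only the normals $\ax{100}$ and $\ax{111}$ lie in more than one. If $L$ is an axis $\ax{111}$, all active normals lie in the three planes $\{110\}$ containing $L$, and the order is at most $6$. Otherwise $L$ lies in at most two of these planes, so the star has at most four normals outside $\ax{100}$ and $\ax{111}$. As there are at most two orbits of normals, the order is at most $\max\{4+4,\,3+4\}=8$.
\end{proof}

\section{How many laminates can a star contain?}
\label{sec:bound}

We return to a general $\mt U$. Let $k_\n(L)$ and $k_\m(L)$ count the active planes whose normals are in the orbits of $\n$ and $\m$. The orbit of $\bnu$ determines $|\PP|/|\W_{\bnu}|$ planes. Hence, by \eqref{eq:S}, exactly one of the following holds.
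\begin{itemize}
\item[(A)] $\m\notin\W\n$. Then $k=k_\n+k_\m$, $S(\n)=\W_\n(\m-\eps\n)$ and $S(\m)=\W_\m(\n-\eps\m)$. In particular $k_\n=0$ if $\W_\n$ is trivial, and likewise for $\m$.
\item[(B)] $\m\in\W\n$ and $\W_\n$ is not trivial. Then $k\le|\PP|/2$.
\item[(C)] $\m=\mt G\n$ with $\mt G\in\W$, and $\W_\n$ is trivial. There are $|\PP|$ planes, and
$$S(\n)=\{\mt G\n-\eps\n,\ \mt G^{-1}\n-\eps\n\}.$$
There is one chord at $\n$ if $\mt G^2\ne\mt 1$, and none otherwise.
\end{itemize}
In all cases $k\le|\PP|$. The exceptional ratios $3$, $3+2\sqrt2$, $7+4\sqrt3$ in Table \ref{tab:main} correspond to $\eps=\cos\frac\pi3$, $\cos\frac\pi4$, $\cos\frac\pi6$.

\begin{lemma}
\label{lem:upcubic}
Let $\PP=\PP_{24}$. Then $k(L)\le12$, unless $\eps=1/\sqrt2$, $k(L)=16$, and the active normals lie in four planes through the origin.
\end{lemma}

\begin{proof}
Case (B) is immediate.

\medskip
\emph{Case (A).} If $\n$ lies on a symmetry axis, then $k_\n\le6$. In this situation $k_\n\le4$ when $L$ is a coordinate axis, because two of the normals $\ax{110}$ are orthogonal to $L$. If $\n$ lies on exactly one mirror, then $k_\n=N(L)$, and Lemma \ref{lem:count} gives the same two bounds, except that $k_\n=8$ on the coordinate axes in case (i). The same holds for $\m$. Thus $k(L)\le12$, unless $L$ is a coordinate axis and both orbits are in case (i), with $k_\n=k_\m=8$.

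In that event there are indices $i,j$ with $m_i=\eps n_i\neq0$ and $n_j=\eps m_j\neq0$. Moreover, the two coordinates of $\n$ other than $n_i$ have equal modulus, and so do the two coordinates of $\m$ other than $m_j$. Since $\eps<1$, we have $i\ne j$. As $\n$ and $\m$ are unit vectors,
$$
n_i^2+2\eps^2m_j^2=1=m_j^2+2\eps^2n_i^2,\qquad\text{so that}\qquad(1-2\eps^2)(n_i^2-m_j^2)=0.
$$
If $n_i^2=m_j^2$, the coordinates of $\n$ and $\m$ agree up to order and sign, against (A). Hence $\eps=1/\sqrt2$. For $L=\R\e_1$, the proof of Theorem \ref{thm:cubic} shows that the active normals lie in the planes $x_2=\pm x_1$ and $x_3=\pm x_1$.

\medskip
\emph{Case (C).} Let $\Pi$ be the plane spanned by the chord at $\n$, and let $\PP_L$ be the stabiliser of $L$ in $\PP$. Since $\PP$ acts simply transitively on the $24$ planes,
\begin{equation}
\label{eq:orbit}
k(L)=|\PP_L|\,M,
\end{equation}
where $M$ is the number of lines in the orbit of $L$ that meet this chord. All these lines lie in $\Pi$.

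Put $I_4(\vc x)=x_1^4+x_2^4+x_3^4$ and $I_6(\vc x)=x_1^2x_2^2x_3^2$, and let the unit vector $\vc p$ span $L$. The common zeros of the forms
$$
I_4(\vc x)-I_4(\vc p)|\vc x|^4,\qquad I_6(\vc x)-I_6(\vc p)|\vc x|^6
$$
are exactly the lines in the orbit of $L$. So the two forms cannot both vanish on all of $\Pi$, and $M\le6$. If $L$ is not a symmetry axis, then $|\PP_L|\le2$ and $k(L)\le12$. On the axes $\ax{110}$, $\ax{111}$, $\ax{100}$ we have $|\PP_L|=4,6,8$ and $M\le3,2,2$ respectively. Thus $k(L)>12$ only if $\Pi$ is a coordinate plane $\e_i^\perp$.

In that event $(\mt G\n)_i=(\mt G^{-1}\n)_i=\eps n_i$. Since $\W_\n$ is trivial, the coordinates of $\n$ have distinct non-zero moduli. Hence $\mt G^T\e_i=\mt G\e_i=\pm\e_j$ for some $j\neq i$. It follows that $\mt G^2=\mt 1$, and there is no chord, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:upuni}
Let $\PP=D_q$, and suppose that the normals active on $L$ span $\R^3$. Then $q\ne2$. Moreover $k(L)\le\max\{4,q\}$, unless $\eps=\cos(j\pi/q)$ for some integer $j$.
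\end{lemma}

\begin{proof}
Let first $q\in\{3,4,6\}$. By hypothesis $\n$ and $\m$ are not both horizontal. Case (B) gives $k\le q$.

\medskip
\emph{Case (C).} We have $\mt G=\sigma\mt Q$, where $\sigma=\pm1$ and $\mt Q$ is a rotation about $\e_3$ through a multiple $\varphi$ of $2\pi/q$. The vector $\n$ is oblique. The chord at $\n$ is horizontal, with midpoint
\begin{equation}
\label{eq:mid}
(\sigma\cos\varphi-\eps)\n_\perp+(\sigma-\eps)n_3\e_3.
\end{equation}
By Lemma \ref{lem:hor}, $k(L)\ge3$ forces $\eps=\sigma\cos\varphi$, which has the stated form.

\medskip
\emph{Case (A).} Put $k_0=2$ for $q=3,4$ and $k_0=3$ for $q=6$, so that $2k_0=\max\{4,q\}$. We first show that $k_\n\le k_0$ unless $\n$ is oblique. A vertical $\n$ gives one plane, so let $\n$ be horizontal.

Suppose $q$ is even. If $\n$ is a two-fold axis, there are only $q/2\le k_0$ planes. Otherwise $\W_\n=\{\mt 1,\mt R_{\e_3}\}$ and the chord is vertical. At most four elements of $\W_{\e_3}$ send its midpoint into the vertical plane containing $L$. They come in pairs giving the same habit plane, so $k_\n\le2$.

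Suppose $q=3$ and $k_\n\geq3$. Then there are three planes, each with one chord, permuted by the three-fold rotation. The intersection of the three planes spanned by the chords contains $L$ and is invariant under this rotation. It cannot be the vertical line, because $\n$ is not orthogonal to $L$. So it is the horizontal plane, and $m_3=\eps n_3=0$, which is excluded.

We may therefore assume that $k_\n>k_0$, with $\n$ oblique and on a vertical mirror. Then $k_\n\le q$, and Lemma \ref{lem:hor} leaves two possibilities.

In the first, $L$ is horizontal and $m_3=\eps n_3$. Then $\m$ is oblique, and any chord at $\m$ is horizontal, at height $n_3-\eps m_3=(1-\eps^2)n_3\neq0$. Hence $k_\m=0$.

In the second, $L$ is vertical and $\m_\perp\cdot\n_\perp=\eps|\n_\perp|^2$. If $k_\m>0$, then $\m$ is oblique and lies on a vertical mirror. Its chord meets $L$, which gives $\m_\perp\cdot\n_\perp=\eps|\m_\perp|^2$. Thus $\eps$ is the cosine of the angle between $\n_\perp$ and $\m_\perp$, and this angle is a multiple of $\pi/q$.

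\medskip
Finally let $q=2$, so that $\W$ consists of diagonal matrices. We show that $k(L)\le2$. There are no chords in case (C), and case (B) is immediate. In case (A) we have $k_\n,k_\m\le2$, and we may assume $k_\n=2$ with $n_1=0$ and $n_2n_3\neq0$. Put $\vc s=\m-\eps\n$. The two chords consist of points $(\xi,s_2,\pm s_3)$, and they meet a common line only if $s_2s_3=0$. Say $s_3=0$. Then $L\subset\e_3^\perp$ and $m_3=\eps n_3\neq0$. Every element of $\W_\m$ fixes $\e_3$, so the chords at $\m$ lie at height $(1-\eps^2)n_3\ne0$. Hence $k_\m=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Fix a crystal system for the austenite and a ratio $\lambda_3/\lambda_1>1$. Among all $\mt U$ with this ratio, the largest order of a star of either type is the one in Table \ref{tab:main}. A regular star has order at most $12$. The values in the table are attained by regular stars for every ratio in the non-cubic systems, and for every ratio $\lambda_3/\lambda_1\le3$ in the cubic system.
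\end{theorem}

\begin{proof}
By Remark \ref{rem:dual} we consider type II. The upper bounds follow from Proposition \ref{prop:crit}, Lemmas \ref{lem:upcubic} and \ref{lem:upuni}, and $k\le|\PP|$. A subgroup of $D_2$ has fewer variants than $D_2$, so it admits no stars. In the exceptional case of Lemma \ref{lem:upcubic}, a regular star contains at most eight of the normals. This gives the bound $12$ for regular stars.

It remains to give examples. By Lemma \ref{lem:par} we may choose $\n$ and $\m$ freely.

\medskip
\emph{Case 1: cubic, $\eps\le1/2$.} Take
$$
\n=(-\eps y,\eps y,x),\qquad\m=(0,y,\eps x),
$$
where $x,y>0$ satisfy $(1-\eps^2)x^2=(1-2\eps^2)y^2$ and are scaled so that $|\n|=|\m|=1$. Then
$$
\m-\eps\n=\bigl(\eps^2y,(1-\eps^2)y,0\bigr),\qquad\n-\eps\m=\bigl(-\eps y,0,(1-\eps^2)x\bigr).
$$
The twin at $\n$ with axis $(1,1,0)$ is in row (a) of Table \ref{tab:cubic}, with $w=y>u=(1-2\eps^2)y>0$. The twin at $\m$ with axis $\e_1$ is in row (e). The normals active on $\R\e_1$ are therefore
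$$
(1,\pm1,\pm\tau),\qquad(1,\pm\tau,\pm1),\qquad(1,\pm\tau',0),\qquad(1,0,\pm\tau'),
$$
where $\tau=x/(\eps y)$ and $\tau'=y/(\eps x)$. For $\eps\le1/2$,
$$
\tau^2=\frac{1-2\eps^2}{\eps^2(1-\eps^2)}>1,\qquad\tau'-\tau=\frac{\eps}{\sqrt{(1-\eps^2)(1-2\eps^2)}}\in(0,1).
$$
The inequalities $1<\tau<\tau'<\tau+1$ make these twelve points the vertices of a strictly convex polygon. Hence we have a regular star of order $12$.

\medskip
\emph{Case 2: cubic, $\eps>1/2$.} Let $\mt Q$ be a three-fold rotation about $(1,1,1)$. Take $\n$ in the plane $\Pi=(1,1,1)^\perp$, at a small non-zero angle from $(1,-1,0)$, and put $\m=-\mt Q\n$. We are in case (C), and $\det\mt U\ne1$ because $\n\cdot\m=1/2$. The chord lies in $\Pi$, and has midpoint $(\frac12-\eps)\n$ and half-length $\sqrt3/2$. Its half-angle exceeds $60^\circ$, so it meets all three axes $\ax{110}$ in $\Pi$. By \eqref{eq:orbit}, $k=12$ on these axes. The active normals span $\R^3$, since six of them lie in each of two planes $\{111\}$.

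\medskip
\emph{Case 3: cubic, $\eps=1/\sqrt2$.} Take $x=3/5$, $y=4/5$, $\n=(-\eps y,\eps y,x)$ and $\m=(\eps x,y,\eps x)$. These unit vectors are in different orbits, and each lies on exactly one mirror. We have
$$
\m-\eps\n=(\eps x+y/2,\ y/2,\ 0),\qquad\n-\eps\m=(-\eps y-x/2,\ 0,\ x/2).
$$
The twins with axes $(1,1,0)$ and $(1,0,-1)$ are both in row (a). So $k=16$ on the coordinate axes.

\medskip
\emph{Case 4: $\PP=D_q$, $q\in\{3,4,6\}$.} Let $\e_2$ be a two-fold axis, and take $\n=(r,0,z)$ with $r,z>0$. For $\m=(\eps r,\sqrt{1-\eps^2r^2},0)$, Theorem \ref{thm:uni}(a) gives a regular star of order $q$.

If $\eps=\cos(\pi/q)$, take instead $\m=(r\cos\frac\pi q,r\sin\frac\pi q,z)$. Both orbits then satisfy Theorem \ref{thm:uni}(a), and the $2q$ normals active on the vertical line lie on one circle.

If $q=6$ and $\eps=1/2$, take an oblique $\n$ on no mirror, and $\m=\mt Q\n$ with $\mt Q$ the rotation through $\pi/3$ about $\e_3$. By \eqref{eq:mid}, all twelve planes are active on the vertical line. Again their normals lie on a circle.

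\medskip
\emph{Case 5: $\PP=D_3$, order four.} Let $\m=\e_1$ be a two-fold axis, and take $\n=(0,1/\sqrt3,\sqrt{2/3})$. Here $\n\cdot\m=0\ne\eps$. The chords at $\n$ and $\m$ are $\{\xi\m-\eps\n:|\xi|<1\}$ and $\{\xi\n-\eps\m:|\xi|<1\}$, and both contain $-\eps(\n+\m)$. The horizontal part of $\n+\m$ makes an angle of $30^\circ$ with $\e_1$, so $\n+\m$ lies on a mirror. Reflecting in this mirror gives two more active normals,
$$
\bigl(1/2,\ -1/(2\sqrt3),\ \sqrt{2/3}\bigr)\qquad\text{and}\qquad\bigl(1/2,\ \sqrt3/2,\ 0\bigr).
$$
Any three of the four normals are independent, so the star is regular.
\end{proof}

\begin{remark}
The stars in Cases 2 and 3 are not regular. For cubic austenite with $\lambda_3/\lambda_1>3$ we have thus determined the largest order of a star, but for regular stars we have only the upper bound $12$. Such strains are far larger than those observed in shape-memory alloys.
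\end{remark}

\end{document}
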